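# Reducibility spectra from Hilbert's hotel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fokina, Rossegger and San Mauro proved that every upward closed set of Turing degrees with a countable basis is both a reducibility spectrum and a bi-reducibility spectrum of equivalence relations, the latter even for relations with only finite classes. We give a short proof in which every class has exactly two elements, and one relation is the other with one class added. We also reprove their results on computably enumerable equivalence relations from a single explicit example, without priority arguments.

## 1. Introduction

Let $R,S$ be equivalence relations on $\omega$. A *reduction* of $R$ to $S$ is a function $f$ such that $xRy\iff f(x)Sf(y)$. Write $R\le_{\mathbf d}S$ if the Turing degree $\mathbf d$ computes a reduction. The *reducibility spectrum* and the *bi-reducibility spectrum* of $(R,S)$ are

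$$
\mathrm{DgSp}_{\Rightarrow}(R,S)=\{\mathbf d:R\le_{\mathbf d}S\},\qquad
\mathrm{DgSp}_{\Leftrightarrow}(R,S)=\{\mathbf d:R\le_{\mathbf d}S\text{ and }S\le_{\mathbf d}R\}.
$$

A *basis* of a set of degrees is an antichain whose upward closure is that set. A *ceer* is a c.e. equivalence relation, and $\mathrm{Id}$ is equality on $\omega$. As in [FRS], all relations have infinitely many classes, so only nonempty spectra are considered.

### Previous results

The main theorem of Fokina, Rossegger and San Mauro is the following.

> **Theorem** [FRS, Theorems 2.4 and 5.1]. Every nonempty upward closed set of degrees with a countable basis is a reducibility spectrum. It is also the bi-reducibility spectrum of two equivalence relations with no infinite classes.

They also construct reducibility spectra of ceers that omit $\mathbf 0$ and have further properties. One contains the degrees of all members of a nonempty $\Pi^0_1$ class and has no countable basis [FRS, Theorem 3.5 and Corollary 3.6]. Another is downward dense, meaning that it has no minimal element, and so has no basis [FRS, Theorem 4.3]. I know of no proofs of these results other than the original ones.

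### What is new

We prove the main theorem in a stronger form.

**Theorem A.** *Let $\mathcal A$ be the upward closure of a nonempty countable set of Turing degrees. There are equivalence relations $R,S$ on $\omega$, all of whose classes have exactly two elements, such that $S\le_{\mathbf 0}R$ and*

$$
\mathrm{DgSp}_{\Rightarrow}(R,S)=\mathrm{DgSp}_{\Leftrightarrow}(R,S)=\mathcal A .
$$

*Moreover, every degree in $\mathcal A$ computes an isomorphism from $R$ to $S$.*

The finite classes in [FRS] have unbounded size. The bound two is optimal, since $\mathrm{Id}$ is the only relation whose classes are all singletons.

The proof of the one-directional statement in [FRS] is already short, and we keep its coding idea (Lemma 1). The simplification is in the harder statement, about bi-reducibility. For that, [FRS] recursively builds a hierarchy of finite sets, using countably many injections and an additional coding of finite sets. It proves size and disjointness properties by induction and divides the levels between $R$ and $S$. It then studies the growth of class sizes along alternating iterates of two reductions, and ends with a new three-case decoding argument.

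Here $S$ is a partition into pairs, and $R$ is $S$ with one more pair. One reduction is the inclusion, so only the other needs analysis. The hierarchy, the additional coding, the growth argument and the second decoding argument all disappear.

The results on ceers follow from one example.

**Theorem B.** *There are ceers $E,E^+$ such that $\mathrm{DgSp}_{\Rightarrow}(\mathrm{Id},E)$ and $\mathrm{DgSp}_{\Leftrightarrow}(E^+,E)$ both equal the set of PA degrees. This set omits $\mathbf 0$, contains the degrees of all members of a nonempty $\Pi^0_1$ class, is downward dense, and has no basis.*

The proofs in [FRS] use a stagewise construction of a ceer, a minimal pair theorem for $\Pi^0_1$ classes, iterated Sacks splitting and Cleave's theorem on creative sequences. None of these is needed here. The assertion about bi-reducibility in Theorem B is not in [FRS].

The sources of the ideas are as follows. Coding a set by its initial segments goes back to Dekker (see [DM, GHPT]). Adding one element and following its orbit is Dedekind's argument; for computable reducibility, compare the work of Andrews and Sorbi on dark and self-full ceers [AS]. The case distinction on whether a reduction identifies infinitely many pairs is also used in [FRS]. The new point is that when all classes have size two, the orbit of the extra class lists *whole classes*, and a whole class can carry coded information in its larger element.

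### Conventions

We identify infinite computable sets of integers, strings, or pairs of strings with $\omega$ by computable bijections. This changes no spectrum.

For an infinite set $X$, let

$$
\mathrm{Sub}(X)=\{\mathbf d: X\text{ has an infinite }\mathbf d\text{-c.e. subset}\}.
$$

One may equally write "$\mathbf d$-computable" here: from an enumeration, keep only the elements larger than all those listed earlier.

## 2. Proof of Theorem A

Theorem A is the combination of the next two statements. The first is the coding from [FRS, Theorem 2.4], written with strings.

**Lemma 1.** *If $\mathcal A$ is the upward closure of a nonempty countable set of degrees, then $\mathcal A=\mathrm{Sub}(X)$ for some infinite set $X$.*

*Proof.* Let $B_0,B_1,\ldots\in2^\omega$ represent the given degrees, with repetitions allowed, and put

$$
X=\{(B_0{\restriction}i,\ B_i{\restriction}n): i,n\in\omega\}.
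$$

Each $B_i$ enumerates an infinite subset of $X$: fix the finite string $B_0{\restriction}i$ and let $n$ vary.

Conversely, suppose $\mathbf d$ enumerates an infinite subset of $X$. If infinitely many first coordinates occur, they are arbitrarily long initial segments of $B_0$, so $\mathbf d$ computes $B_0$. Otherwise some first coordinate $\sigma$ occurs with infinitely many second coordinates. These are arbitrarily long initial segments of $B_{|\sigma|}$, so $\mathbf d$ computes $B_{|\sigma|}$. ∎

**Proposition 2.** *For every infinite $X\subseteq\omega$ there are equivalence relations $R,S$, with all classes of size two, such that $S\le_{\mathbf 0}R$ and the following are equivalent for every degree $\mathbf d$:*

1. $\mathbf d\in\mathrm{Sub}(X)$;
2. *$\mathbf d$ computes an isomorphism from $R$ to $S$;*
3. $R\le_{\mathbf d}S$.

*Proof.* Partition $\omega$ into pairs as follows. First pair $3x$ with $3x+1$ for every $x\in X$. Then repeatedly pair the least unpaired number with a larger unpaired number of the form $3x+2$, where $x\in X$. This is always possible, since at each step only finitely many numbers of that form have been used. Let $S$ have these pairs as its classes. By construction,

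$$
\lfloor (\max C)/3\rfloor\in X\quad\text{for every }S\text{-class }C. \tag{$*$}
$$

Let $R$ be the relation on $\omega\cup\{-2,-1\}$ obtained from $S$ by adding the class $P_0=\{-2,-1\}$. The inclusion map reduces $S$ to $R$.

$(1)\Rightarrow(2)$. Let $\{x_1<x_2<\cdots\}\subseteq X$ be $\mathbf d$-computable, and put $P_k=\{3x_k,3x_k+1\}$ for $k\ge1$. Map $P_k$ increasingly onto $P_{k+1}$ for each $k\ge0$, and fix all other numbers. This is a $\mathbf d$-computable isomorphism from $R$ to $S$.

$(2)\Rightarrow(3)$ is trivial.

$(3)\Rightarrow(1)$. Let $f$ be a $\mathbf d$-computable reduction of $R$ to $S$. Distinct classes have distinct maxima, so by $(*)$ it suffices to enumerate infinitely many $S$-classes from $f$, each as an explicit pair.

Any pair $\{a,b\}\subseteq\omega$ with $a\ne b$ and $f(a)=f(b)$ is an $S$-class. If there are infinitely many such pairs, we enumerate them and are done.

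Otherwise $f$ is injective on all but finitely many classes. Put $C_0=P_0$, and let $C_{k+1}$ be the $S$-class containing $f[C_k]$. The map that $f$ induces on classes is injective and omits $C_0$, so the $C_k$ are pairwise distinct. Hence there is $N\ge1$ such that $f$ is injective on $C_k$ for all $k\ge N$. Since all classes have size two,

$$
C_{k+1}=f[C_k]\qquad(k\ge N).
$$

Applying $f$ repeatedly to the fixed pair $C_N$ therefore enumerates infinitely many $S$-classes. ∎

Apply Proposition 2 to the set $X$ of Lemma 1. Then $\mathrm{DgSp}_{\Rightarrow}(R,S)=\mathcal A$, and the bi-reducibility spectrum is the same because $S\le_{\mathbf 0}R$. This proves Theorem A. ∎

## 3. Proof of Theorem B

When an infinite class is allowed, singletons can take the place of pairs. For an infinite $X\subseteq\omega$, define

$$
a\,E_X\,b\iff a=b\ \text{ or }\ a,b\notin X .
$$

Let $E_X^+$ be the relation on $\omega\cup\{-1\}$ obtained by adding the class $\{-1\}$. If $X$ is co-c.e., both relations are ceers.

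**Lemma 3.** $\mathrm{DgSp}_{\Rightarrow}(\mathrm{Id},E_X)=\mathrm{DgSp}_{\Leftrightarrow}(E_X^+,E_X)=\mathrm{Sub}(X)$.

*Proof.* The inclusion reduces $E_X$ to $E_X^+$, so the following cycle of implications suffices.

If $\{x_0<x_1<\cdots\}\subseteq X$ is $\mathbf d$-computable, then the shift $-1\mapsto x_0\mapsto x_1\mapsto\cdots$, fixing all other numbers, shows that $E_X^+\le_{\mathbf d}E_X$.

If $f$ witnesses $E_X^+\le_{\mathbf d}E_X$, the induced map on classes is injective and omits $\{-1\}$. So $n\mapsto f^{n+1}(-1)$ witnesses $\mathrm{Id}\le_{\mathbf d}E_X$.

If $g$ witnesses $\mathrm{Id}\le_{\mathbf d}E_X$, then $g$ is injective and takes at most one value outside $X$. So $\mathbf d\in\mathrm{Sub}(X)$. ∎

Together with Lemma 1, this also recovers the realisation with source $\mathrm{Id}$ given in the proof of [FRS, Theorem 2.4].

Below, an inequality with a divergent computation counts as true. Let

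$$
\mathcal D=\{g\in2^\omega:\forall e\ \ g(e)\ne\varphi_e(e)\}.
$$

This is a nonempty $\Pi^0_1$ class with no computable member. We use the standard definition of the *PA degrees* as the degrees that compute a member of $\mathcal D$. Put

$$
X=\{\sigma\in2^{<\omega}:\forall e<|\sigma|\ \ \sigma(e)\ne\varphi_e(e)\}.
$$

This set is infinite and co-c.e.

**Lemma 4.** *$\mathrm{Sub}(X)$ is the set of PA degrees.*

*Proof.* The initial segments of any $g\in\mathcal D$ form an infinite $g$-computable subset of $X$. Conversely, given an enumeration of an infinite subset of $X$, let $g(e)=\sigma(e)$, where $\sigma$ is the first enumerated string of length greater than $e$. Then $g\in\mathcal D$. ∎

Thus $E=E_X$ and $E^+=E_X^+$ are ceers with the required spectra. Downward density is a classical property of the PA degrees (see [Sc, JS, Si]). We include the standard proof.

**Lemma 5.** *Strictly below every PA degree there is another PA degree.*

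*Proof.* Let $\mathbf d$ compute $p\in\mathcal D$. We first show that $\mathbf d$ computes a member of any nonempty $\Pi^0_1$ class $\mathcal P\subseteq2^\omega$.

Call a string *dead* if it has no extension in $\mathcal P$. By compactness, this is a c.e. property. Given a string $\sigma$ that is not dead, compute an index $e$ of a program that ignores its input, searches for $j\in\{0,1\}$ such that $\sigma^\frown j$ is dead, and outputs $j$. There is at most one such $j$, and $p(e)\ne\varphi_e(e)$, so $\sigma^\frown p(e)$ is not dead. Iterating from the empty string gives a $p$-computable member of $\mathcal P$.

In particular, $\mathbf d$ computes a member $g\oplus h$ of the nonempty $\Pi^0_1$ class

$$
\{g\oplus h\in2^\omega: g\in\mathcal D\ \text{ and }\ \forall e\ \ h(e)\ne\varphi_e^g(e)\}.
$$

Then $g$ has PA degree and $h\not\le_T g$, so $\deg(g)<\mathbf d$. ∎

Every element of a basis of a set of degrees is a minimal element of that set. The set of PA degrees is nonempty and has no minimal element, so it has no basis, countable or otherwise. This proves Theorem B. ∎
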